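# Integrable modules, prime ideals and cohomology of the Mackey Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The representation theory of the Mackey Lie algebra $\mathfrak g$ of row- and column-finite matrices has been developed inside categories of tensor modules. We show that these modules govern its unrestricted representation theory. Every finitely generated integrable module has finite degree, and the simple integrable modules are classified by a Schur–Weyl correspondence. Every prime ideal of $U(\mathfrak g)$ either comes from the finitary and scalar matrices or is the annihilator of a simple tensor module. The Ext groups of the tensor categories are the Ext groups over $U(\mathfrak g)$. Every integrable module of dimension less than the continuum is a union of tensor modules.

## 1. Introduction

The ground field is $\mathbb C$. Let $A$ be the algebra of $\mathbb N\times\mathbb N$ matrices with finitely many nonzero entries in each row and column. Let $F$ be the ideal of finitary matrices, and put $Q=A/F$. The *Mackey Lie algebra* $\mathfrak g=\mathfrak{gl}^M$ is $A$ with the commutator bracket. We write $U=U(\mathfrak g)$, denote the identity matrix in $\mathfrak g$ by $z$, and put $\mathfrak f=F\oplus\mathbb Cz$.

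Let $V\subset\overline V$ be the spaces of finite and of arbitrary columns, and $V_*\subset V^*$ those of finite and of arbitrary rows. Put $W=\overline V/V$ and $W_*=V^*/V_*$. Left $A$-modules are $\mathfrak g$-modules, and so are right $A$-modules, by $a\cdot x=-xa$.

The full subcategories $\mathbb T^2\subset\mathbb T^3\subset\mathbb T^4$ of $\mathfrak g$-modules consist of the subquotients of finite direct sums of tensor products of copies of $V,V_*$, of $V,V^*$, and of $\overline V,V^*$, respectively.

### Previous work

We use the following results. Here $\mathbb S_\mu$ denotes a Schur functor.

* **(T1)** [PSt, DPS, PS; see also SS]. The module $\mathbb S_\mu V\otimes\mathbb S_\nu V_*$ has finite length and simple socle $V_{\mu,\nu}$. Its other composition factors are modules $V_{\mu',\nu'}$ with fewer boxes. Each $V_{\mu,\nu}$ is simple over $F$, with only scalar endomorphisms. Tensor products of copies of $V,V_*$ are injective in $\mathbb T^2$, and every object has a finite right resolution by summands of finite sums of them.
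* **(T2)** [CP1]. Objects of $\mathbb T^4$ have finite length, and its simple objects are
$$L_{\alpha,\beta,\mu,\nu}=\mathbb S_\alpha W\otimes\mathbb S_\beta W_*\otimes V_{\mu,\nu}.$$
Those of $\mathbb T^3$ have $\alpha=\emptyset$. Tensor products of copies of $V,V^*,W_*$ are injective in $\mathbb T^3$, and every object of $\mathbb T^3$ embeds in a finite sum of them.
* **(T3)** [CP2]. Put $\Omega=W\otimes W_*$. There is a nonsplit extension $0\to\mathbb C\to\widehat\Omega\to\Omega\to0$. For $Y$ a tensor product of copies of $\overline V,V^*,W,W_*$, the module $\varinjlim_k\operatorname{Sym}^k\widehat\Omega\otimes Y$ is injective in the ind-completion of $\mathbb T^4$. Every object of $\mathbb T^4$ embeds in a finite sum of these modules.

The three categories are Koszul, and their internal Ext groups were computed in [DPS], [CP1] and [PT]. All these results concern modules assumed from the outset to be of tensor type. Primitive ideals were classified for the finitary algebra $\mathfrak{sl}(\infty)$ by Penkov and Petukhov [PP], building on work of Zhilinskii. I know of no earlier classification results for general integrable $\mathfrak g$-modules or for the prime ideals of $U$.

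### Results

Call a $\mathfrak g$-module *integrable* if every nilpotent matrix acts locally nilpotently. For $\mathfrak{sl}(n)$ and $\mathfrak{sl}(\infty)$ this is equivalent to the usual definition. Say that a module has *degree at most $d$* if every diagonal matrix with entries in $\{0,\pm1\}$ acts diagonalizably, with eigenvalues in $\{-d,\dots,d\}$. Put
$$C_{p,q}=\big(Q^{\otimes p}\otimes(Q^{\rm op})^{\otimes q}\big)\rtimes(S_p\times S_q).$$
For a $C_{p,q}$-module $N$, the invariants $N^{S_p\times S_q}$ form a $\mathfrak g$-module. If $N$ is simple, we will see that this module has a unique simple subquotient $L(N)$ of degree exactly $p+q$.

**Theorem A.**
1. *A $\mathfrak g$-module is integrable if and only if each of its cyclic submodules has finite degree.*
2. *The simple integrable modules are exactly the modules $V_{\mu,\nu}\otimes L(N)$, where $\mu,\nu$ are partitions, $p,q\ge0$, and $N$ is a simple $C_{p,q}$-module. The module determines $\mu,\nu,p,q$ and the isomorphism class of $N$.*

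**Theorem B.** *The prime ideals of $U$ form two disjoint families:*
1. *the ideals $U\mathfrak p$, one for each prime ideal $\mathfrak p$ of $U(\mathfrak f)=U(\mathfrak{gl}(\infty))[z]$;*
2. *the annihilators of the simple tensor modules $L_{\alpha,\beta,\mu,\nu}$.*

*Two simple tensor modules have the same annihilator if and only if they have the same $(|\alpha|,|\beta|,\mu,\nu)$.*

For the simple Lie algebra $\mathfrak g/\mathfrak f$ this gives an explicit list. The primes of $U(\mathfrak g/\mathfrak f)$ are $0$ and the annihilators of $\operatorname{Sym}^pW\otimes\operatorname{Sym}^pW_*$, for $p\ge0$.

**Theorem C.** *For $i=2,3,4$ and $M,N\in\mathbb T^i$, the natural map*
$$\operatorname{Ext}^*_{\mathbb T^i}(M,N)\longrightarrow\operatorname{Ext}^*_U(M,N)$$
*is bijective. In particular, each $\mathbb T^i$ is closed under extensions among all $\mathfrak g$-modules.*

Thus the Ext formulas cited above compute the Lie algebra cohomology $H^*(\mathfrak g,\operatorname{Hom}(M,N))$, with no continuity condition on cochains.

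**Theorem D.** *Let $M$ be a $\mathfrak g$-module with $\dim M<2^{\aleph_0}$.*
1. *For each $m\in M$ there is $k$ such that every matrix supported in $[k,\infty)^2$ kills $m$.*
2. *If $M$ is integrable, it is a union of objects of $\mathbb T^2$.*

*In particular, the simple integrable modules of countable dimension are exactly the $V_{\mu,\nu}$.*

Part 1 says that the "large annihilator condition" imposed in [DPS, PS] is automatic. The module $W$ shows that the bound on the dimension is sharp.

Two parameter sets in these theorems are not analysed further here: the simple modules over the associative algebras $C_{p,q}$, and the primes of $U(\mathfrak f)$.

## 2. Preliminaries

Products and powers of elements of $\mathfrak g$ are taken in $U$, except in formulas that describe matrices, such as $E_{ij}(ab)$. We write $U_k$ for the PBW filtration.

### Frames

A partition of $\mathbb N$ into $n$ enumerated infinite sets gives matrices $s_1,\dots,s_n$ with $s_i^\top s_j=\delta_{ij}$ and $\sum s_is_i^\top=1$ in $A$. We call this an *$n$-frame*. It identifies $A$ with $M_n(A)$ through $E_{ij}(a)=s_ias_j^\top$. Put $e_i=E_{ii}(1)$, and put $\mathfrak n_{ij}=E_{ij}(A)$ for $i\ne j$. For $S\subset\mathbb N$, let $e_S$ be the corresponding diagonal idempotent.

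Using $\mathbb N\cong\mathbb N\times\mathbb N$, write $V$ as a countable sum of copies of $V$. Let $s\in A$ be the inclusion of the zeroth copy and $t\in A$ the shift of the copies. Any sequence $(b_k)$ in $A$ gives $b=\operatorname{diag}(b_0,b_1,\dots)\in A$, and
$$b_k=s^\top(t^\top)^k\,b\,t^ks\quad\text{in }A.\tag{2.1}$$
If all $b_k$ equal $a$, then $a=[s^\top,sa]+[t^\top,tb]$ in $A$. Hence $A=[A,A]$. Since
$$[E_{ij}(a),E_{ji}(b)]-[E_{ij}(ba),E_{ji}(1)]=E_{ii}([a,b]),$$
we conclude that
$$\text{the Lie algebra generated by }\mathfrak n_{ij}\text{ and }\mathfrak n_{ji}\text{ contains }E_{ii}(A)\text{ and }E_{jj}(A).\tag{2.2}$$

### Square-zero matrices

Let $\mathfrak n\subset A$ be a subspace on which the matrix product vanishes. Then $(\operatorname{ad}\mathfrak n)^3\mathfrak g=0$, so $(\operatorname{ad}\mathfrak n)^{2l+1}U_l=0$. For a vector $m$ in any module, the Leibniz rule gives
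$$\mathfrak n^km=0\quad\Longrightarrow\quad\mathfrak n^{k+2l}U_lm=0.\tag{2.3}$$

If $x$ is square-zero, conjugation by $1+x$ equals $\exp(\operatorname{ad}x)$, so it preserves every two-sided ideal of $U$. Call products of these automorphisms *elementary*.

Every permutation of $\mathbb N$ acts on diagonal matrices as some elementary automorphism does. Indeed, every permutation is a product of two involutions. For an involution $\tau$, let $x$ have entries $1$ at the positions $(i,\tau i)$ with $i<\tau i$, and $0$ elsewhere. Then $(1+x)(1-x^\top)(1+x)$ is a signed permutation matrix for $\tau$.

### Degree

Let $J_d\subset U$ be the ideal generated by the elements $\prod_{k=-d}^d(h-k)$, where $h$ is diagonal with entries in $\{0,\pm1\}$. Put $J_{-1}=U$.

A module has degree at most $d$ exactly when $J_d$ kills it. Equivalently, for each finite partition of $\mathbb N$, the corresponding idempotents act diagonalizably, with integral joint weights $\lambda$ satisfying $\|\lambda\|:=\sum|\lambda_i|\le d$. One-sided $A$-modules have degree at most $1$, and degree is subadditive under tensor products.

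### Idempotents

We use the following standard facts about an idempotent $e$ in a ring $R$.

* The assignment $M\mapsto eM$ is a bijection from simple $R$-modules not killed by $e$ to simple $eRe$-modules.
* The assignment $P\mapsto ePe$ is a bijection from primes not containing $e$ to primes of $eRe$. The two bijections are compatible with annihilators.
* If $M$ is any $R$-module with $eM$ simple, the corresponding simple $R$-module is $ReM$ modulo its largest submodule killed by $e$.

### Two lemmas on $Q$

The first is a form of Amitsur's lemma [Am], proved as in [BS].

**Lemma 2.1.** *Let $a_1,\dots,a_l\in A$ be linearly independent modulo $F$, and let $c_1,\dots,c_l\in\mathbb C$. There are disjoint finite sets $T_0,T_1,\ldots\subset\mathbb N$, columns $v_j$ and rows $w_j$ such that $v_j$, $w_j$ and all $a_iv_j$ are supported in $T_j$, and $w_ja_iv_j=c_i$.*

*Consequently, the matrix $x$ with columns $v_j$ and the matrix $x'$ with rows $w_j$ lie in $A$, and $x'a_ix=c_i1$.*

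*Proof.* Let $V'\subset V$ consist of the vectors supported beyond a given bound. Choose $v\in V'$ maximizing the dimension $r$ of the span of the $a_iv$. Choose $b_1,\dots,b_r$ among the $a_i$ so that the $b_iv$ are independent.

Suppose $r<l$. Then some nontrivial combination $a$ of the $a_i$ kills $v$. For $u\in V'$ and $\epsilon\ne0$, maximality gives
$$b_1(v+\epsilon u)\wedge\dots\wedge b_r(v+\epsilon u)\wedge au=0.$$
This polynomial identity also holds at $\epsilon=0$. So $aV'$ is finite-dimensional, which forces $a\in F$, a contradiction.

Thus the $a_iv$ are independent, and a suitable row $w$ exists with support in the union of their supports. By row-finiteness, all these supports can be made to avoid any given finite set. Now choose the $T_j$ recursively. ∎

**Lemma 2.2.** *The algebras $C_{p,q}$ are simple.*

*Proof.* Put $\mathcal Q=Q^{\otimes p}\otimes(Q^{\rm op})^{\otimes q}$. Applying Lemma 2.1 in each factor, we can multiply any nonzero tensor on both sides to obtain $1$. So $\mathcal Q$ is simple.

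In a nonzero ideal of $C_{p,q}$, choose a nonzero element $\sum u_\sigma\sigma$ of minimal support. By simplicity we may assume $u_1=1$. Its commutator with any $x\in\mathcal Q$ has smaller support, so $xu_\sigma=u_\sigma\sigma(x)$.

Suppose $\sigma$ moves the $k$th factor, and let $x$ range over that factor. Then the smallest subspace of the $k$th factor needed to write $u_\sigma$ is a finite-dimensional one-sided ideal of $Q$. It is zero, because $Q$ is simple and infinite-dimensional. Hence our element is $1$. ∎

## 3. Integrability forces finite degree

Fix a $3$-frame.

**Lemma 3.1.** *If $\mathfrak n_{ij}^km=0$ for some $k\ge1$ and all $i\ne j$, then $Um$ has finite degree.*

*Proof.* By (2.3), the root vectors $E_{ij}(1)$ act locally nilpotently on $Um$. So $Um$ is locally finite over the copy of $\mathfrak{sl}_3$ that they generate.

Also by (2.3), $\mathfrak n_{12}^a\mathfrak n_{23}^b\mathfrak n_{13}^cm=0$ unless $c<k$, $b<3k$ and $a<9k$. By PBW, the eigenvalues of $e_1-e_3$ on $Um$ are therefore bounded above. By $\mathfrak{sl}_2$-theory they lie in $\{-d,\dots,d\}$ for some $d$.

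Elementary automorphisms preserve $\operatorname{Ann}(Um)$. Hence $e_S-e_T$ is diagonalizable with eigenvalues in the same set whenever $S,T$ are disjoint and $S$, $T$ and $\mathbb N\setminus(S\cup T)$ are infinite.

If $S$ is coinfinite, then $e_S=(e_{S\cup S'}-e_T)+(e_T-e_{S'})$ is a sum of two such matrices for suitable $S',T$. Every set is a disjoint union of two coinfinite sets. So every diagonal matrix with entries in $\{0,\pm1\}$ is a sum of eight such matrices. These commute, so $Um$ has degree at most $8d$. ∎

The next proof adapts the distortion argument for strongly bounded groups; see Cornulier's appendix to [CF].

**Proposition 3.2.** *If all square-zero matrices act locally nilpotently on $M$, then $Um$ has finite degree for every $m\in M$.*

*Proof.* For square-zero $y$, let $\ell(y)$ be the least $k\ge0$ with $y^{k+1}m=0$. This function is subadditive on every subspace with zero matrix product. If $x$ is square-zero, then $\exp(-x)m\in U_{\ell(x)}m$. So (2.3) gives
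$$\ell\big(\exp(\operatorname{ad}x)\,y\big)\le\ell(y)+2\ell(x).$$

For $\{i,j,k\}=\{1,2,3\}$, take $x=E_{ik}(a)$ and $y=E_{kj}(b)$. Then $\exp(\operatorname{ad}x)\,y=y+E_{ij}(ab)$, and hence
$$\ell(E_{ij}(ab))\le2\ell(x)+2\ell(y).$$
Therefore the function $\rho(a)=\max_{i\ne j}\ell(E_{ij}(a))$ on $A$ satisfies
$$\rho(ab)\le4\max(\rho(a),\rho(b)).$$

Suppose $\rho$ is unbounded, and choose $b_k$ with $\rho(b_k)>k\,4^{2k+3}$. By (2.1), $b_k$ is a product of $2k+3$ members of the fixed finite set $\{s,s^\top,t,t^\top,b\}$. Thus $\rho(b_k)\le c\,4^{2k+3}$ for a constant $c$, a contradiction.

So there is $k$ with $y^km=0$ for all $y$ in every $\mathfrak n_{ij}$. Each $\mathfrak n_{ij}$ is abelian, so polarization gives $\mathfrak n_{ij}^km=0$. Apply Lemma 3.1. ∎

## 4. The top weight space

We now identify the algebra acting on an extremal weight space. Such algebras go back to Seligman; see [MNS] for the setting of root-graded Lie algebras.

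Fix $d\ge0$ and an $n$-frame with $n=2d+2$. Put $R=U/J_d$. The joint spectral projections of $e_1,\dots,e_n$ are orthogonal idempotents $1_\lambda\in R$, indexed by $\|\lambda\|\le d$. We write $M_\lambda=1_\lambda M$. For $p+q=d$, let
$$\omega_{p,q}=(\underbrace{1,\dots,1}_p,\underbrace{-1,\dots,-1}_q,0,\dots,0).$$
The central element $z$ acts on this weight by $p-q$. Hence $1_\omega R1_{\tilde\omega}=0$ for distinct weights $\omega,\tilde\omega$ of this form.

**Lemma 4.1.** *The ideal $J_{d-1}/J_d$ is generated by the idempotents $1_{\omega_{p,q}}$ with $p+q=d$.*

*Proof.* These idempotents lie in the ideal. For the converse, it suffices to show that an $R$-module $M$ not killed by $J_{d-1}$ has some weight $\omega_{p,q}$.

For some finite partition of $\mathbb N$, the module $M$ has a weight of norm $d$. Refining a weight cannot decrease its norm, so we may assume that the partition has at least $n+d$ infinite parts. At most $d$ parts have nonzero weight. We can therefore merge the parts into $n$ infinite sets, each containing at most one part of nonzero weight. This gives a weight of norm $d$ for some $n$-frame. Elementary automorphisms preserve $\operatorname{Ann}M$, so the same weight occurs for our frame.

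The module $M$ is locally finite over $\mathfrak{sl}_n$. Its set of weights is thus $S_n$-stable, and contains $\lambda-\epsilon_i+\epsilon_j$ whenever it contains $\lambda$ with $\lambda_i>\lambda_j$. Spreading the entries of absolute value at least $2$ over the zero positions gives some $\omega_{p,q}$. ∎

Fix $\omega=\omega_{p,q}$, and put
$$\mathcal A=\mathcal A_{p,q}=A^{\otimes p}\otimes(A^{\rm op})^{\otimes q},\qquad G=S_p\times S_q,\qquad B=B_{p,q}=\mathcal A\rtimes G.$$
Let $a^{(k)}$ denote $a$ placed in the $k$th factor. The formula
$$\pi(a)=\sum_{k\le p}a^{(k)}-\sum_{k>p}a^{(k)}$$
defines a homomorphism $\pi=\pi_{p,q}:U\to\mathcal A^G$ which factors through $R$. In particular, $N^G$ is an $R$-module for every $B$-module $N$.

**Proposition 4.2.** *The map $\pi$ is injective on $1_\omega R1_\omega$ and induces an isomorphism $1_\omega R1_\omega\cong B$. Under this isomorphism, $(N^G)_\omega\cong N$ for every $B$-module $N$.*

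*Proof.* **Step 1: the target.** Let
$$\mathbf s=s_1\otimes\dots\otimes s_p\otimes s_{p+1}^\top\otimes\dots\otimes s_d^\top\in\mathcal A,$$
and let $\mathbf s^*$ be its factorwise transpose. Then
$$\mathbf s^*\sigma(\mathbf s)=\delta_{\sigma,1},\qquad\pi(1_\omega)=\sum_{\sigma\in G}\sigma(\mathbf s\mathbf s^*).$$
Hence $\pi(1_\omega)\mathcal A\pi(1_\omega)=\bigoplus_{\sigma,\tau}\sigma(\mathbf s)\mathcal A\,\tau(\mathbf s^*)$. Taking invariants shows that
$$\iota(\sigma a)=\sum_{\tau\in G}\tau\big(\sigma^{-1}(\mathbf s)\,a\,\mathbf s^*\big)$$
is a linear bijection $B\to\pi(1_\omega)\mathcal A^G\pi(1_\omega)$.

For a $B$-module $N$, the map $j(x)=\sum_\tau\tau\mathbf sx$ is a bijection $N\to(N^G)_\omega$, with inverse given by $\mathbf s^*$. It satisfies $\iota(b)j(x)=j(bx)$. Taking $N=B$ shows that $\iota$ is an algebra isomorphism. It remains to prove that $\pi$ maps $1_\omega R1_\omega$ bijectively onto $\iota(B)$.

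**Step 2: moving the weight.** For $k\le d$ put $k'=k+d$. Define $\omega'$ and $\mathbf s'$ by moving each index $k$ to $k'$. Replacing $\mathbf s$ by $\mathbf s'$ in the formula for $\iota$, while keeping $\mathbf s^*$, gives a linear bijection
$$\iota':B\to\pi(1_{\omega'})\mathcal A^G\pi(1_\omega).$$
A product of exponentials of root vectors of $\mathfrak{sl}_n$ is a unit of $R$ conjugating $1_\omega$ to $1_{\omega'}$. So it suffices to show that $\pi$ maps $1_{\omega'}R1_\omega$ bijectively onto $\iota'(B)$.

Define a linear map $\theta:B\to1_{\omega'}R1_\omega$ by
$$\theta\big(\sigma\cdot(a_1\otimes\dots\otimes a_d)\big)=\prod_{k\le p}E_{\sigma(k)',k}(a_k)\prod_{p<k\le d}E_{k,\sigma(k)'}(a_k)\;1_\omega.$$
The $d$ factors commute. When they are applied through $\pi$ to $\mathbf s\mathbf s^*=e_1\otimes\dots\otimes e_d$, the $k$th one acts nontrivially only in the $k$th tensor position. Thus $\pi\theta=(-1)^q\iota'$. We need only show that $\theta$ is surjective.

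**Step 3: relations.** If a vector $u$ has weight $\lambda$ with $\|\lambda\|=d$, then
$$E_{ij}(a)u=0\quad\text{whenever }\lambda_i\ge0\ge\lambda_j.\tag{4.1}$$
For $i\ne j$, the result would have a weight of norm $d+2$. For $i=j$, choose a second zero coordinate and use (2.2).

Split the indices into
$$I_+=\{k,k':k\le p\},\qquad I_0=\{n-1,n\},\qquad I_-=\{k,k':p<k\le d\}.$$
Let $v=1_\omega$, viewed as a vector of weight $\omega$ in the left module $R$. We claim that
$$E_{ij}(a)E_{kj}(b)v=\delta_{jk}E_{ij}(ab)v\qquad(j\le p;\ i,k\in I_+).\tag{4.2}$$

Put $u=E_{nj}(1)v$. Its weight has norm $d$ and has $j$th coordinate zero. By (4.1), we have $E_{kn}(b)u=E_{kj}(b)v$ and $E_{ij}(a)u=0$ for all $i,k\in I_+$. Therefore
$$E_{ij}(a)E_{kj}(b)v=[E_{ij}(a),E_{kn}(b)]u=\delta_{jk}E_{in}(ab)u=\delta_{jk}E_{ij}(ab)v.$$
The automorphism $x\mapsto-x^\top$ gives the analogous shortening relation for two factors in the block $I_-\times I_-$ with a common row index in $\{p+1,\dots,d\}$.

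**Step 4: spanning.** Order the blocks as $I_+,I_0,I_-$. By (4.1), the strictly upper triangular blocks and the middle diagonal block kill $v$. The strictly lower triangular blocks lower the eigenvalue of $\sum_{I_+}e_i-\sum_{I_-}e_i$, which is $d$ on both $\omega$ and $\omega'$. By PBW, $1_{\omega'}Rv$ is therefore spanned by monomials in the blocks $I_+\times I_+$ and $I_-\times I_-$, applied to $v$.

Factors may be permuted modulo shorter monomials. Using (4.1), (4.2) and induction on length, we may assume the following:

* the factors from the first block have distinct column indices, all in $\{1,\dots,p\}$;
* the factors from the second block have distinct row indices, all in $\{p+1,\dots,d\}$.

Such a monomial has weight $\omega'-\omega$ only if it is one of those in the definition of $\theta$. So $\theta$ is surjective. ∎

**Proof of Theorem A(1).** One direction is Proposition 3.2. For the other, let $K_d=\bigcap_{p+q\le d}\ker\pi_{p,q}$. Some power in $U$ of any nilpotent matrix lies in $K_d$. It thus suffices to show that some power of $K_d$ lies in $J_d$.

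Let $K$ be the image of $K_d$ in $R$, and let $e=\sum_{p+q=d}1_{\omega_{p,q}}$. Induction on $d$ and Lemma 4.1 give $K^k\subset ReR$ for some $k$. Proposition 4.2 gives $eKe=0$. Hence $K^{2k+1}\subset ReKeR=0$. ∎

## 5. Simple modules and primes of finite degree

Consider a prime of $R$ not containing $J_{d-1}/J_d$. By Lemma 4.1 it omits some $1_{\omega_{p,q}}$. It omits only one, since $1_\omega R1_{\tilde\omega}=0$ for $\omega\neq\tilde\omega$.

Proposition 4.2 therefore identifies the primes of $U$ containing some $J_d$ with the disjoint union of the prime spectra of the $B_{p,q}$. In the same way, it identifies the simple modules of finite degree with the simple modules over the various $B_{p,q}$.

Let $f=e_{\{0\}}$, so that $fAf=\mathbb Cf$ and $AfA=F$. For $k\le p$ and $l\le q$, put
$$f_{k,l}=f^{\otimes k}\otimes1^{\otimes(p-k)}\otimes f^{\otimes l}\otimes1^{\otimes(q-l)}\in B=B_{p,q}.$$
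Counting tensor factors in $F$ shows that $f_{k,l}Bf_{k',l'}$ lies in the ideal generated by $f_{\max(k,k'),\max(l,l')}$. So for each prime of $B$ there is a largest pair $(k,l)$ such that the prime omits $f_{k,l}$.

Let $\overline B=B/(f_{k+1,l},f_{k,l+1})$, where undefined generators are left out. In $\overline B$ we have $f_{k,l}\mathcal A\sigma f_{k,l}=0$ unless $\sigma$ lies in
$$G_0=S_k\times S_{p-k}\times S_l\times S_{q-l}.$$
In the terms that remain, the factors not occupied by $f$ are reduced modulo $F$. Therefore
$$f_{k,l}\overline Bf_{k,l}\cong\mathbb C[S_k\times S_l]\otimes C_{p-k,q-l}.\tag{5.1}$$

By Lemma 2.2, this algebra is a product of simple algebras indexed by the pairs $\mu\vdash k$, $\nu\vdash l$. Its simple modules are $[\mu]\otimes[\nu]\otimes N$, where $[\mu],[\nu]$ are Specht modules and $N$ is a simple $C_{p-k,q-l}$-module. It remains to identify the $\mathfrak g$-modules with these labels.

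**Proof of Theorem A(2).** Let $N$ be a simple $C_{p-k,q-l}$-module. By Proposition 4.2, it is the top weight space of $N^{S_{p-k}\times S_{q-l}}$. That module therefore has a filtration with one simple factor $L(N)$ of degree $p+q-k-l$, all other factors having smaller degree.

The module $V_{\mu,\nu}\otimes L(N)$ is simple. Indeed, $F$ kills $L(N)$, so by (T1) every $F$-submodule has the form $V_{\mu,\nu}\otimes Z$. Such a subspace is $\mathfrak g$-stable only if $Z$ is.

To find its label, form the $B$-module
$$\widetilde N=\operatorname{Ind}_{\mathcal A\rtimes G_0}^B\big(V^{\otimes k}\otimes[\mu]\otimes V_*^{\otimes l}\otimes[\nu]\otimes N\big).$$
It is a $\overline B$-module with $f_{k,l}\widetilde N=[\mu]\otimes[\nu]\otimes N$, and
$$\widetilde N^G=\mathbb S_\mu V\otimes\mathbb S_\nu V_*\otimes N^{S_{p-k}\times S_{q-l}}.$$
The last module has a filtration with one factor $V_{\mu,\nu}\otimes L(N)$ and all other factors of degree less than $p+q$. Hence $(V_{\mu,\nu}\otimes L(N))_\omega\cong\widetilde N$.

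So $V_{\mu,\nu}\otimes L(N)$ is the simple module labelled by $(\mu,\nu,N)$. Together with Theorem A(1), this proves the assertion. ∎

Taking $N=W^{\otimes|\alpha|}\otimes[\alpha]\otimes W_*^{\otimes|\beta|}\otimes[\beta]$ gives $L(N)=\mathbb S_\alpha W\otimes\mathbb S_\beta W_*$. Here $N$ is simple by (T2) and Proposition 4.2. Formula (5.1) now gives:

**Corollary 5.1.** *The primes of $U$ containing some $J_d$ are exactly the annihilators of the modules $L_{\alpha,\beta,\mu,\nu}$. They correspond bijectively to the quadruples $(|\alpha|,|\beta|,\mu,\nu)$.*

## 6. Prime ideals: proof of Theorem B

**The induced primes.** On any finite subset of $\mathfrak f$, the adjoint action of an element of $\mathfrak g$ agrees with that of some element of $F$. Hence every ideal $\mathfrak a$ of $U(\mathfrak f)$ is $\operatorname{ad}\mathfrak g$-stable, and $U\mathfrak a=\mathfrak aU$. It follows that a prime of $U$ meets $U(\mathfrak f)$ in a prime.

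Conversely, let $\mathfrak p\subset U(\mathfrak f)$ be prime. By PBW, $U\mathfrak p\cap U(\mathfrak f)=\mathfrak p$, and $U/U\mathfrak p$ has a filtration with associated graded ring
$$(U(\mathfrak f)/\mathfrak p)\otimes\operatorname{Sym}(\mathfrak g/\mathfrak f).$$
This is a polynomial ring over a prime ring, so $U\mathfrak p$ is prime. If $S$ is infinite and coinfinite, then $e_S$ is transcendental modulo $U\mathfrak p$. So $U\mathfrak p$ contains no $J_d$, and the two families are disjoint.

Now let $P\subset U$ be prime, put $\mathfrak p=P\cap U(\mathfrak f)$, and suppose $P\ne U\mathfrak p$. We show that $P$ is in the second family.

**Step 1: producing a monomial.** Choose $u\in P\setminus U\mathfrak p$ and write
$$u=\sum_\gamma r_\gamma\,a_1^{\gamma_1}\cdots a_l^{\gamma_l},$$
where $r_\gamma\in U(\mathfrak f)$ and the $a_i$ are linearly independent modulo $\mathfrak f$. Discard all terms with $r_\gamma\in\mathfrak p$. The largest remaining value $k$ of $|\gamma|$ is positive. Choose $c\in\mathbb C^l$ such that
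$$r=\sum_{|\gamma|=k}c^\gamma r_\gamma\notin\mathfrak p.$$
In particular $c\ne0$.

Apply Lemma 2.1 to the matrices $1,a_1,\dots,a_l$ and the scalars $0,c_1,\dots,c_l$. Pass to a subsequence so that $\bigcup T_j$ is coinfinite and avoids the supports of the finitely many finitary matrices occurring in the $r_\gamma$.

The matrix $y=xx'=\sum v_jw_j$ is square-zero, commutes with every $r_\gamma$, and satisfies
$$(\operatorname{ad}y)^2a_i=-2c_iy,\qquad(\operatorname{ad}y)^3a_i=0.$$
The Leibniz rule gives
$$(\operatorname{ad}y)^{2k}u=(-1)^k(2k)!\,y^kr.$$
Thus $y^kr\in P$.

**Step 2: passing to a whole block.** We have $v_j\ne0$, $w_j\ne0$ and $w_jv_j=0$. So we can change basis within each $T_j$ to make $v_j$ and $w_j^\top$ distinct standard basis vectors. This is conjugation by a unit of $A$, and it fixes $r$.

The group $A^\times$ acts on each $L_{\alpha,\beta,\mu,\nu}$ compatibly with its action on $\mathfrak g$. So every ideal in the second family is invariant under conjugation, and we may replace $P$ by its conjugate.

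Now $y=E_{12}(1)$ for a $3$-frame in which $E_{11}(A)$ commutes with $r$. The element $y^k$ generates $\mathfrak n_{12}^k$ under $\operatorname{ad}E_{11}(A)$. To see this, let $D_j$ be the span of the elements $E_{12}(b_1)\cdots E_{12}(b_j)y^{k-j}$. Modulo $D_j$, the operator $\operatorname{ad}E_{11}(b)$ sends such an element to
$$(k-j)\,E_{12}(b_1)\cdots E_{12}(b_j)E_{12}(b)\,y^{k-j-1},$$
and we conclude by induction on $j$. Consequently $\mathfrak n_{12}^kr\subset P$.

**Step 3: using primeness.** For $i\ne j$, let
$$Z_{ij}=\{w\in U:\mathfrak n_{ij}^hw\subset P\text{ for some }h\}.$$
This is a right ideal, and by (2.3) it is a left ideal. An elementary automorphism carries $\mathfrak n_{12}$ to $\mathfrak n_{ij}$, and therefore carries $Z_{12}$ to $Z_{ij}$. Since it preserves all ideals, $Z_{ij}=Z_{12}$. So every $Z_{ij}$ contains $r$.

Apply Lemma 3.1 to the image of $r$ in $U/P$. It gives $J_dUr\subset P$ for some $d$. As $P$ is prime and $r\notin P$, we obtain $J_d\subset P$. Corollary 5.1 completes the proof. ∎

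## 7. Cohomology

### Reduction to Hochschild cohomology

The first step follows the method of Loday–Quillen and Tsygan, with coefficients as in Goodwillie [G].

For $\sigma\in S_p$, let $A_\sigma$ be $A^{\otimes p}$ with the following $\mathcal A_{p,p}$-module structure. On the $i$th factor, the $i$th copy of $A$ acts from the left and the $\sigma(i)$th copy of $A^{\rm op}$ acts from the right.

**Proposition 7.1.** *Let $M$ be an $\mathcal A_{p,q}$-module, regarded as a $\mathfrak g$-module through $\pi$. If $p\ne q$, then $H^*(\mathfrak g,M)=0$. If $p=q$, then*
$$H^*(\mathfrak g,M)=\bigoplus_{\sigma\in S_p}\operatorname{Ext}^*_{\mathcal A}(A_\sigma,M).$$

*Proof.* If $p\ne q$, the central element $z$ acts by a nonzero scalar, so the cohomology vanishes. Let $p=q$. By change of rings, it suffices to show that $\operatorname{Tor}^U_k(\mathcal A,\mathbb C)=0$ for $k>0$, and that the multiplication maps give $\mathcal A\otimes_U\mathbb C\cong\bigoplus_\sigma A_\sigma$.

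First, $H_*(\mathfrak g,\mathbb C)=\mathbb C$; compare [FT]. Indeed, the endomorphism $\phi(a)=\operatorname{diag}(a,a,\dots)$ satisfies $\phi(a)=sas^\top+t\phi(a)t^\top$. So $A$ is an infinite sum ring, and the Eilenberg swindle gives $HC_*(A)=0$ [Co, §2.3]. For $n>k$, the group $H_k(\mathfrak{gl}_n(A))$ is the degree $k$ part of the free graded-commutative algebra on $HC_{*-1}(A)$ [L, §§10.2–10.3]. Finally, $\mathfrak g\cong\mathfrak{gl}_n(A)$ for every $n$.

Now fix $k$ and an $n$-frame with $n>k+p$. The maps $a\mapsto(as_i)_i$ and $b\mapsto(s_i^\top b)_i$ identify the right and left regular modules with rows and columns of length $n$ over $A$. Thus $\mathcal A$ is a tensor product of $p$ row modules and $p$ column modules.

The algebra $\mathfrak{gl}_n(\mathbb C)$ acts semisimply on the Chevalley–Eilenberg complex $\mathcal A\otimes\Lambda^\bullet\mathfrak g$, and trivially on its homology. So we may pass to coinvariants.

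Let $\mathrm{Bar}_j=A^{\otimes(j+2)}$ be the bar resolution of the bimodule $A$. For one row $r$ and one column $c$, antisymmetrization followed by contraction of matrix indices is a chain map to $\mathrm{Bar}$:
$$r\otimes c\otimes x_1\wedge\dots\wedge x_j\ \mapsto\sum_{\tau\in S_j}\operatorname{sgn}(\tau)\sum_{i_0,\dots,i_j}r_{i_0}\otimes(x_{\tau1})_{i_0i_1}\otimes\dots\otimes(x_{\tau j})_{i_{j-1}i_j}\otimes c_{i_j}.$$
Apply the diagonal map $\mathfrak g\to\mathfrak g^{\oplus(p+1)}$, and then apply this chain map to each row–column pair, for every pairing $\sigma$. We obtain a chain map
$$\Phi:(\mathcal A\otimes\Lambda^\bullet\mathfrak g)_{\mathfrak{gl}_n}\longrightarrow\bigoplus_{\sigma\in S_p}(\Lambda^\bullet\mathfrak g)_{\mathfrak{gl}_n}\otimes\mathrm{Bar}^{\otimes p}.$$

Let $j+p\le n$. By the fundamental theorems of invariant theory, the complete contractions form a basis of the invariant functionals on $p$ rows, $p$ columns and $j$ matrices over $\mathbb C$. A complete contraction is uniquely specified by:

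* a pairing $\sigma$ of rows with columns;
* an ordered string of matrices between each paired row and column;
* a complete contraction of the remaining matrices.

Tensor this decomposition with the coefficient factors $A$ and antisymmetrize in the $j$ matrices. The resulting isomorphism is $\Phi$ in degree $j$. So $\Phi$ is bijective in degrees at most $k+1$. Its target has homology $\bigoplus_\sigma A_\sigma$, concentrated in degree zero. ∎

### A vanishing lemma

**Lemma 7.2.** *For every left $A$-module $Y$ and right $A$-module $Y'$, we have $HH^*(A,Y\otimes Y')=0$.*

*Proof.* Fix $k\ge1$, and let $\mathcal D$ be the $k$th Weyl algebra. It acts on $\mathbb C[x_1,\dots,x_k]$ by row- and column-finite matrices. Kronecker products therefore embed $A\otimes\mathcal D$ in the algebra $\widetilde A$ of row- and column-finite matrices indexed by $\mathbb N\times\mathbb N^k$. Since $\widetilde A\cong A$, we may regard $M=Y\otimes Y'$ as an $\widetilde A$-bimodule.

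The Hochschild homology and cohomology of $\mathcal D$ are both computed by the Koszul complex of the $2k$ commuting operators $\operatorname{ad}x_i$, $\operatorname{ad}\partial_i$. Hence
$$HH^j(\mathcal D,M)\cong HH_{2k-j}(\mathcal D,M)=\operatorname{Tor}^{\mathcal D}_{2k-j}(Y',Y).$$
This vanishes for $j<k$, because $\mathcal D$ has global dimension $k$ [MR, §7.5]. The spectral sequence with terms $HH^i(A,HH^j(\mathcal D,M))$ now gives $HH^j(A\otimes\mathcal D,M)=0$ for $j<k$.

On the other hand, the restriction $HH^*(\widetilde A,M)\to HH^*(A\otimes1,M)$ is injective. Indeed, the idempotent $e=e_{\mathbb N\times\{0\}}$ commutes with $A\otimes1$, and satisfies $\widetilde Ae\widetilde A=\widetilde A$ and $e\widetilde Ae=(A\otimes1)e\cong A$. Restriction followed by the projection $M\to eMe$ is therefore the Morita isomorphism.

This injective restriction factors through $HH^*(A\otimes\mathcal D,M)$. So $HH^j(\widetilde A,M)=0$ for $j<k$. Since $k$ was arbitrary, the lemma follows. ∎

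### A general formula

Let $X=\bigotimes X_i$ and $Y=\bigotimes Y_j$ be finite tensor products of one-sided $A$-modules. A *diagram* $D$ consists of:

* an injection $j\mapsto D(j)$ from the factors of $Y$ to those of $X$, matching left modules with left modules and right modules with right modules;
* a partition of the remaining factors of $X$ into pairs $(i,i')$, with $X_i$ a right module and $X_{i'}$ a left module.

**Theorem 7.3.** *Suppose each $X_i$ has a finite resolution by finitely generated projective modules. For every vector space $Z$ with trivial action,*
$$\operatorname{Ext}_U^*(X,Y\otimes Z)\cong\bigoplus_D\operatorname{Hom}\Big(\bigotimes_{(i,i')}\operatorname{Tor}^A_*(X_i,X_{i'}),\ \bigotimes_j\operatorname{Ext}_A^*(X_{D(j)},Y_j)\otimes Z\Big).$$
*A decomposable element on the right corresponds to the tensor product of its constituent classes in the derived category of $\mathfrak g$-modules.*

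*Proof.* Suppose first that the $X_i$ are finitely generated projective. Apply Proposition 7.1 to $\operatorname{Hom}(X,Y\otimes Z)$. Each summand is an iterated Hochschild cohomology, indexed by a matching of the left $A$-actions with the right $A$-actions.

If two factors of $Y$ are matched, take the cohomology for that pair first. It vanishes by Lemma 7.2, because $\operatorname{Hom}(X,-)$ is exact and the other factors of $Y\otimes Z$ can be absorbed into one of the two modules.

The remaining matchings are the diagrams. For these, each pair involves a projective $X_i$. The pair therefore contributes only in degree zero, through $\operatorname{Hom}_A(X_i,Y_j)$ or $X_i\otimes_AX_{i'}$. This proves the formula for projective $X_i$, naturally in the $X_i$.

In general, choose finite resolutions $P_i\to X_i$ by finitely generated projectives. By the case just proved, $\bigotimes P_i$ is a resolution of $X$ by modules acyclic for $\operatorname{Hom}_U(-,Y\otimes Z)$. Apply the degree-zero formula termwise and use the Künneth theorem. Decomposable classes are represented by tensor products of cocycles, which gives the last assertion. ∎

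**Lemma 7.4.** *The modules $V$ and $W$ have finite resolutions by finitely generated projectives, and $V$ is projective. Moreover,*
$$\operatorname{Hom}_A(V,V)=\operatorname{Hom}_A(V,\overline V)=\mathbb C,\qquad\operatorname{Hom}_A(V,W)=0,$$
$$\operatorname{Ext}_A^*(W,\overline V)=0,\qquad\operatorname{Ext}_A^*(W,W)=\mathbb C\cdot\mathrm{id}.$$
*The transposed statements hold for right modules. The only nonzero Tor groups between $\{V_*,W_*\}$ and $\{V,W\}$ are*
$$\operatorname{Tor}^A_0(V_*,V)=\mathbb C,\qquad\operatorname{Tor}^A_1(W_*,W)=\mathbb C.$$

*Proof.* We have $V=Af$ and $V_*=fA$. This settles the Hom groups out of $V$ and all Tor groups involving $V$ or $V_*$.

Define $\partial\in A$ by $(\partial x)_i=x_i-x_{i+1}$. The sequence
$$0\to A\xrightarrow{\ a\mapsto a\partial\ }A\xrightarrow{\ \text{row sums}\ }\overline V\to0$$
is exact. Indeed, a matrix with zero row sums is uniquely $a\partial$, where $a$ is formed from the partial sums along its rows. This $a$ is row-finite. It is column-finite because only finitely many rows of the given matrix meet any initial segment of columns.

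Left multiplication by $\partial$ is bijective on $V$, and is surjective on $\overline V$ with one-dimensional kernel. So $\operatorname{Ext}^*_A(\overline V,\overline V)$ and $\operatorname{Ext}^*_A(\overline V,W)$ are both $\mathbb C$, in degree zero.

Right multiplication by $\partial$ is bijective on $V^*$, and is injective on $V_*$ with one-dimensional cokernel. So $\operatorname{Tor}^A_*(W_*,\overline V)$ is $\mathbb C$, in degree one.

The remaining assertions follow from $0\to V\to\overline V\to W\to0$. ∎

### Proof of Theorem C

Let $X$ and $Y$ be tensor products of copies of the following modules.

| Category | Factors of $X$ | Factors of $Y$ |
|---|---|---|
| $\mathbb T^2$ | $V,V_*$ | $V,V_*$ |
| $\mathbb T^3$ | $V,V_*,W_*$ | $V,V^*,W_*$ |
| $\mathbb T^4$ | $V,V_*,W,W_*$ | $\overline V,V^*,W,W_*$ |

In the first two cases put $h^*(M)=\operatorname{Ext}^*_U(M,Y\otimes Z)$, with $Z$ any trivial module. In the third put
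$$h^*(M)=\varinjlim_k\operatorname{Ext}_U^*(M,\operatorname{Sym}^k\widehat\Omega\otimes Y).$$
By (T1)–(T3), $h^0$ is exact on the category in question.

**Step 1: $h^{>0}(X)=0$.** In the first two cases this is immediate from Theorem 7.3 and Lemma 7.4.

In the third case, those results show that $\operatorname{Ext}_U^1(\Omega,\mathbb C)$ is one-dimensional. It is spanned by the class $\xi$ of $\widehat\Omega$. Take $k$ larger than the number of factors of $X$. The filtration of $\operatorname{Sym}^k\widehat\Omega$ with quotients $\operatorname{Sym}^j\Omega$ gives a finite spectral sequence with first page
$$\bigoplus_{j\le k}\operatorname{Ext}_U^*(X,\operatorname{Sym}^j\Omega\otimes Y).$$
Its differential is composition with the polarization $\operatorname{Sym}^j\Omega\to\Omega\otimes\operatorname{Sym}^{j-1}\Omega$ followed by $\xi\otimes1$.

By Theorem 7.3 and Lemma 7.4, this page has a basis indexed by the following data:

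* a set $\Gamma$ of disjoint pairs of factors $(W,W_*)$ of $X$;
* a subset $\Gamma'\subset\Gamma$ of pairs to which $\xi$ is applied, the other pairs of $\Gamma$ being multiplied into $\operatorname{Sym}^j\Omega$;
* a diagram, with nonzero contribution in degree zero, from the remaining factors of $X$ to $Y$.

Such a basis element has cohomological degree $|\Gamma'|$. The differential moves one pair from $\Gamma\setminus\Gamma'$ into $\Gamma'$ in all possible ways, and the copies of the odd class $\xi$ anticommute.

For fixed $\Gamma$ and fixed diagram, the complex is thus $\Lambda(\mathbb C^\Gamma)$, with differential given by multiplication by the sum of the generators. It is exact unless $\Gamma=\emptyset$. So the second page is concentrated in degree zero, and $h^{>0}(X)=0$.

**Step 2: $h^{>0}$ vanishes on $\mathbb T^i$.** Tensor the resolutions in (T1) with $\mathbb S_\alpha W\otimes\mathbb S_\beta W_*$. This shows that each simple object has a finite right resolution by summands of finite sums of modules $X$. Since $h^0$ is exact, the vanishing of $h^{>0}$ passes to kernels of epimorphisms between objects on which it vanishes. It therefore holds for simple objects, and then for all objects. In particular,
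$$\operatorname{Ext}_U^1(M,V^{\otimes p}\otimes V_*^{\otimes q}\otimes Z)=0\qquad(M\in\mathbb T^2).\tag{7.1}$$

**Step 3: comparison.** By Step 2 and the embedding statements in (T1)–(T3), every class in $\operatorname{Ext}^{>0}_U(M,N)$ is killed by a monomorphism $N\to N'$ in $\mathbb T^i$. The same is always true of Yoneda classes in $\operatorname{Ext}^{>0}_{\mathbb T^i}(M,N)$. The two theories agree in degree zero. Induction on the degree, using the long exact sequences of $0\to N\to N'\to N'/N\to0$, shows that they agree in every degree. ∎

## 8. Small modules: proof of Theorem D

Call a vector space *small* if its dimension is less than $2^{\aleph_0}$.

**Lemma 8.1.** *A small left $A$-module $N$ satisfies $N=FN$. Hence each of its vectors is killed by $e_T$ for some cofinite $T$. The same holds for right modules.*

*Proof.* An almost disjoint family of $2^{\aleph_0}$ infinite subsets of $\mathbb N$ gives that many orthogonal nonzero idempotents in $Q$. Since $Q$ is simple, each acts nontrivially on any nonzero $Q$-module. So the small $Q$-module $N/FN$ is zero. ∎

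**Proof of (1).** The stabilizer $\mathfrak h$ of $m$ is a subalgebra of small codimension. Write $\mathfrak g_S=e_SAe_S$. We begin as in the proof of the small index property for symmetric groups [DNT].

Partition $\mathbb N$ into infinitely many infinite sets $T_i$, and let $\mathfrak h_i$ be the $i$th projection of $\mathfrak h\cap\prod_i\mathfrak g_{T_i}$. The space $\prod_i(\mathfrak g_{T_i}/\mathfrak h_i)$ is small, so one of its factors is zero. Let $S$ be the corresponding set $T_i$. Then $\mathfrak h\cap\mathfrak g_S$ is an ideal of $\mathfrak g_S\cong\mathfrak{gl}_2(A)$.

This ideal meets each off-diagonal block in a two-sided ideal of $A$ of small codimension. By Lemma 8.1, such an ideal contains some $e_T$ with $T$ cofinite, and so equals $A$. Now (2.2) gives $\mathfrak g_S\subset\mathfrak h$.

Put $S'=\mathbb N\setminus S$. The space $\mathfrak h\cap e_SAe_{S'}$ is stable under $\mathfrak g_S$, so it is a left ideal of small codimension in $e_SAe_{S'}\cong A$. By Lemma 8.1 it contains $e_SAe_T$ for some $T$ cofinite in $S'$. After shrinking $T$, we similarly have $e_TAe_S\subset\mathfrak h$. By (2.2), $\mathfrak g_{S\cup T}\subset\mathfrak h$, and $S\cup T$ is cofinite. ∎

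**Proof of (2).** By Theorem A(1) we may assume that $M$ has finite degree $d$. We first show, by induction on $d$, that $M$ has a finite filtration with factors $V_{\mu,\nu}\otimes Z$, where $Z$ is trivial.

We may assume that $z$ acts by a scalar, so that only one weight $\omega=\omega_{p,q}$ with $p+q=d$ occurs. Apply Lemma 8.1 to each tensor factor of $\mathcal A$ acting on $N=M_\omega$. This gives $N=Bf_{p,q}N$. The module
$$Bf_{p,q}=\mathbb C[G]\otimes V^{\otimes p}\otimes V_*^{\otimes q}$$
is a direct sum of the simple $B$-modules $(V_{\mu,\nu})_\omega$ with $\mu\vdash p$ and $\nu\vdash q$. Hence $N\cong M'_\omega$ for some direct sum $M'$ of such modules $V_{\mu,\nu}$.

The module $R1_\omega\otimes_BN$ maps onto both $RM_\omega$ and $M'$, bijectively in weight $\omega$. No nonzero submodule of $M'$ is killed by $1_\omega$. So we obtain a surjection $RM_\omega\to M'$ whose kernel is killed by $1_\omega$. By Lemma 4.1, this kernel and $M/RM_\omega$ have degree less than $d$. Induction gives the filtration.

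Next we show, by induction along this filtration, that $M$ embeds in a finite sum of modules $V^{\otimes p}\otimes V_*^{\otimes q}\otimes Z$. Consider an extension
$$0\to M_1\to M_2\to V_{\mu,\nu}\otimes Z\to0$$
in which $M_1$ embeds in such a sum $Y$. By (7.1), $\operatorname{Ext}^1_U(V_{\mu,\nu}\otimes Z,Y)=0$. So the embedding extends to a map $M_2\to Y$, and $M_2$ embeds in $Y\oplus(V_{\mu,\nu}\otimes Z)$. This completes the induction.

Every finitely generated submodule of such a sum belongs to $\mathbb T^2$. Hence $M$ is a union of objects of $\mathbb T^2$. ∎
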